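\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\allowdisplaybreaks

\title{{\sc A necessary and sufficient condition for uniform inference on the autocovariance operators of functional time series}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Inference on all autocovariance operators of a functional time series at once leads to the empirical spectral process, that is, to the integrated periodogram operator indexed by a class of weight functions. We determine exactly which classes yield a uniform central limit theorem for every $L^4$-$m$-approximable process in a Hilbert space. They are the classes that yield one for Gaussian white noise, and we characterize them geometrically. Every bounded-in-$L^2$ Donsker class of the uniform distribution is among them. Thus the trade-off in earlier work between the size of the class and the number of moments is unnecessary, already for real-valued series. On each such class a moving block bootstrap is consistent for every block length $b\to\infty$ with $b=o(n)$. This gives fully functional tests for the equality of the autocovariance operators of several series at all lags, which need no smoothing or lag truncation in the test statistic and detect differences of order $n^{-1/2}$. The main tool is a dense model theorem for sparse subsets of a random set of integers.

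\medskip\noindent
{\em Some key words:} {\sc Autocovariance Operator; Donsker Class; Empirical Spectral Process; Functional Time Series; Generic Chaining; Moving Block Bootstrap.}
\end{abstract}

\section{\sc Introduction}

Let $X_1,\ldots,X_n$ be observed from a strictly stationary process in a Hilbert space, with autocovariance operators $\C_h$, $h\in\mathbb Z$. For $L^4$-$m$-approximable processes, Pilavakis, Paparoditis and Sapatinas (2020) proved that a moving block bootstrap (MBB) of tensor products estimates the law of the sample operator $\widehat\C_h$ at a fixed lag. They used it to test the equality of $\C_0$ across independent series whose fourth order structures may differ; see also Sharipov and Wendler (2019). Their method reaches any fixed finite set of lags. To compare the second order dynamics of several series one must control all lags together. This leads to the {\em empirical spectral process}
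\[
\Z_n(\phi)=\sqrt n\sum_{h\in\mathbb Z}\hat\phi(h)(\widehat\C_h-\C_h),\qquad \phi\in\F,
\]
where the $\hat\phi(h)$ are the Fourier coefficients of a weight function $\phi$ on the frequency circle. We ask for which classes $\F$ this process converges uniformly, and for which it can be bootstrapped.

\medskip
For functional time series, Rademacher, Kreiss and Paparoditis (2024, 2026) obtained a central limit theorem and a frequency domain bootstrap for a fixed weight function, under summability conditions on cumulants. Leucht {\em et al.} (2022) compared entire second order structures through smoothed periodograms, with a limit theory for linear processes.

Uniformity in $\phi$ has been studied mainly in finite dimensions. Let $H(\eps)$ be the logarithm of the $\eps$-covering number of $\F$ in $L^2$. Dahlhaus (1988) assumed $\int_0^1H(\eps)^2d\eps<\infty$ and bounds on cumulants of all orders. For Gaussian processes $\int_0^1H(\eps)d\eps$ takes the place of this integral (Dahlhaus and Polonik, 2006). Dahlhaus and Polonik (2009, Remark 2.10) left open whether the Gaussian result extends to non-Gaussian processes, and they conjectured that fewer moments would suffice for smaller classes. Results under low moments do use smaller classes: see Mikosch and Norvai\v{s}a (1997) for linear processes and Bardet {\em et al.} (2008) for weakly dependent ones. Fasen-Hartmann and Mayer (2022) describe weak conditions on the class and weak conditions on the moments as conflicting goals. To our knowledge, no necessary and sufficient condition has been given, even for real-valued series.

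\medskip
We show that there is no such conflict. If the uniform central limit theorem holds on $\F$ for Gaussian white noise, then it holds on $\F$ for every $L^4$-$m$-approximable process, linear or not, in any separable Hilbert space. This happens if and only if $\F$ is pregaussian and Talagrand's $\gamma_1$-functional of the $n$-th Fej\'er means of $\F$ is $o(\sqrt n)$. The condition holds for Donsker classes of the uniform distribution, so the usual criteria of empirical process theory carry over to the spectral process. It also holds when $\int_0^1H(\eps)d\eps<\infty$. On all these classes the MBB is consistent, which gives tests at all lags without any assumption that the fourth order structures agree.

\medskip
The difficulty is that with four moments the increments of $\Z_n$ have no exponential tails, so ordinary chaining is unavailable. After a reduction to independent variables we condition on everything except their signs. The large observations then sit at uniformly random times. We prove that every vector supported on such times has the same Fourier transform as a well spread vector, up to an error that is small in $L^4$. As a result, the conditional moments of all orders are bounded as in the Gaussian case.

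Several ideas in this argument are borrowed. Chaining conditionally on a good event is used for heavy-tailed problems by Mendelson and Paouris (2012). Dense models go back to Green and Tao (2008); for the duality approach see Gowers (2010), and for random sets Conlon and Gowers (2016). Our version has to hold for subsets of every size, with no logarithmic loss. Its proof combines Maurey's sparsification (Pisier, 1981), a union bound of the kind used in sample compression (Littlestone and Warmuth, 1986), and an induction on the support size in the spirit of Bourgain (1989).

\medskip
Section 2 states the characterization and the bootstrap central limit theorem. Section 3 treats the testing problem and Section 4 gives examples. All proofs of theorems are in Section 5.

\section{\sc Bootstrapping the empirical spectral process}

\subsection{\sc Preliminaries and Assumptions}

Let $\mathbb H$ be a real separable Hilbert space and put $x\otimes y=\langle x,\cdot\rangle y$. We extend $\otimes$ bilinearly to the complexification of $\mathbb H$. It then takes values in the complex space $\mathcal S$ of Hilbert-Schmidt operators, and $\|x\otimes y\|_{HS}=\|x\|\|y\|$. For a random element $Y$ write $\nu(Y)=(\E\|Y\|^4)^{1/4}$. Our only assumption on the process is the $L^4$-$m$-approximability of H\"ormann and Kokoszka (2010).

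\begin{ass}\label{as}
$X_t=g(\delta_t,\delta_{t-1},\ldots)\in\mathbb H$ for a measurable $g$ and i.i.d.\ $\delta_t$. Moreover $\nu(X_0)<\infty$ and, with $\mu=\E X_0$,
\[
D:=\nu(X_0-\mu)+\sum_{m\ge1}\nu(X_0-X_{0,m})<\infty ,
\]
where $X_{0,m}$ is obtained from $X_0$ by replacing $\delta_{-m},\delta_{-m-1},\ldots$ with independent copies.
\end{ass}

Let $\Lambda$ be the uniform distribution on the circle $[-\pi,\pi)$ and $\|\cdot\|_p$ the norm of $L^p(\Lambda)$. A {\em class} is a nonempty set of real functions that is bounded in $L^2(\Lambda)$. Put $\hat\phi(h)=\int\phi(\lambda)e^{-\ii h\lambda}d\Lambda$ and $\C_h=\E[(X_0-\mu)\otimes(X_h-\mu)]$. Assumption~\ref{as} gives $\sum_h\|\C_h\|_{HS}<\infty$. Define
\[
\A(\phi)=\sum_{h\in\mathbb Z}\hat\phi(h)\C_h,\qquad
\widehat\A(\phi)=\frac1n\sum_{s,t=1}^n\hat\phi(t-s)(X_s-\overline X_n)\otimes(X_t-\overline X_n),
\]
and $\Z_n=\sqrt n(\widehat\A-\A)$. The operators $\A(\phi)$ and $\widehat\A(\phi)$ are the integrals of $\phi$ against the spectral density operator and the periodogram operator, respectively.

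For a class $\F$ write $\|z\|_\F=\sup_{\phi\in\F}\|z(\phi)\|$. Let $\B$ be the closure, in this norm, of the maps $\phi\mapsto\sum_{|h|\le L}\hat\phi(h)\Psi_h$ with $L<\infty$ and $\Psi_h\in\mathcal S$. It is a separable Banach space of bounded, uniformly $\|\cdot\|_2$-continuous maps from $\F$ to $\mathcal S$, and $\Z_n$ is a Borel random element of $\B$.

For a seminorm $\rho$ and $\alpha\in\{1,2\}$, Talagrand's functional is
\[
\gamma_\alpha(\F,\rho)=\inf\,\sup_{\phi\in\F}\sum_{l\ge0}2^{l/\alpha}\operatorname{diam}_\rho P_l(\phi).
\]
The infimum is over increasing sequences of partitions of $\F$, with one cell for $l=0$ and at most $2^{2^l}$ cells for $l\ge1$, and $P_l(\phi)$ is the cell containing $\phi$. Put $\F_\eps=\{\phi-\psi:\phi,\psi\in\F,\ \|\phi-\psi\|_2\le\eps\}$. The class $\F$ is {\em pregaussian} if the isonormal Gaussian process on $L^2(\Lambda)$ has a version that is bounded and uniformly continuous on $\F$. By the majorizing measure theorem (Talagrand, 2021), this is equivalent to
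\begin{equation}\label{preg}
\F\text{ is totally bounded in }L^2(\Lambda)\quad\text{and}\quad\lim_{\eps\to0}\gamma_2(\F_\eps,\|\cdot\|_2)=0 .
\end{equation}
We also need the Fej\'er means and their supremum norms,
\[
\sigma_n\phi(\lambda)=\sum_{|h|<n}\Big(1-\frac{|h|}n\Big)\hat\phi(h)e^{\ii h\lambda},\qquad \rho_n(\phi)=\|\sigma_n\phi\|_\infty .
\]
By the Cauchy-Schwarz inequality $\rho_n(\phi)\le\sqrt n\|\phi\|_2$. Approximation by trigonometric polynomials then gives $\rho_n(\phi)=o(\sqrt n)$ for each fixed $\phi$.

\begin{defn}
A class $\F$ is {\em admissible} if it is pregaussian and $\gamma_1(\F,\rho_n)=o(\sqrt n)$.
\end{defn}

\subsection{\sc A Characterization of the uniform CLT}

\begin{thm}\label{main}
For a class $\F$, the following are equivalent.
\begin{enumerate}
\item[(i)] $\F$ is admissible.
\item[(ii)] For every $\mathbb H$ and every process satisfying Assumption~\ref{as}, $\Z_n$ converges weakly in $\B$ to a centered Gaussian element $\Z$.
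\item[(iii)] The sequence $\Z_n$ is tight in $\B$ when the $X_t$ are i.i.d.\ standard Gaussian vectors in $\R^2$.
\end{enumerate}
If all functions in $\F$ are even, $\R^2$ may be replaced by $\R$ in (iii).
\end{thm}

Two dimensions appear in (iii) only because the periodogram of a real-valued series is even. Four moments cannot be reduced, since for i.i.d.\ data they are already necessary when $\F=\{1\}$. The next result makes admissibility easy to check.

\begin{thm}\label{donsker}
A class $\F$ is admissible under either of the following conditions.
\begin{enumerate}
\item[(a)] $\F$ is a Donsker class for i.i.d.\ observations with law $\Lambda$.
\item[(b)] $\int_0^1H(\eps)\,d\eps<\infty$.
\end{enumerate}
\end{thm}

\begin{remark}
Part (a) covers every class with a finite bracketing integral $\int_0^1\sqrt{H_{[\,]}(\eps)}\,d\eps$, where $H_{[\,]}$ is the bracketing entropy in $L^2(\Lambda)$. It also covers suitably measurable VC classes with a square integrable envelope; see van der Vaart and Wellner (1996, Chapters 2.5 and 2.6). Part (b) needs no envelope. For stationary processes it settles the entropy part of the question of Dahlhaus and Polonik (2009). We do not treat locally stationary processes, and the exponential tail bounds which they also consider cannot hold under four moments.
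\end{remark}

\subsection{\sc A Bootstrap CLT for the empirical spectral process}

The bootstrap resamples blocks and uses all tensor products formed within a selected block.
\begin{itemize}
\item[]{\it Step 1}: Choose a block length $b\le n/2$. Put $N=n-b+1$, $k=\lceil n/b\rceil$ and $B_a=\{a,\ldots,a+b-1\}$. For $a=1,\ldots,N$ compute
\[
\mathcal Y_a(\phi)=\frac1b\sum_{s,t\in B_a}\hat\phi(t-s)(X_s-\overline X_n)\otimes(X_t-\overline X_n).
\]
\item[]{\it Step 2}: Draw $I_1,\ldots,I_k$ independently and uniformly from $\{1,\ldots,N\}$.
\item[]{\it Step 3}: Set $\Z_n^*=\sqrt{b/k}\,\sum_{j=1}^k\big(\mathcal Y_{I_j}-N^{-1}\sum_{a=1}^N\mathcal Y_a\big)$.
\end{itemize}
The scheme itself is not new. It is convolved subsampling (Tewes {\em et al.}, 2019) of periodograms, versions of which are used by Meyer {\em et al.} (2020) and Rademacher {\em et al.} (2026). A star on $\E$ or $P$ denotes conditioning on the data. For a class $\G$ put
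\[
\kappa_n(\G)=\gamma_2(\G\cup\{0\},\|\cdot\|_2)+\sup_{l\ge n}\,l^{-1/2}\gamma_1(\G\cup\{0\},\rho_l).
\]
This quantity is nonincreasing in $n$, and it is finite when $\G$ is admissible.

\begin{thm}\label{boot}
Let Assumption~\ref{as} hold.
\begin{enumerate}
\item[(a)] There is an absolute constant $C$ such that, for every class $\G$, every $n$ and every $b\le n/2$,
\[
\E\|\Z_n\|_\G\le CD^2\kappa_n(\G),\qquad \E\|\Z_n^*\|_\G\le CD^2\kappa_b(\G).
\]
\item[(b)] If $\F$ is admissible, $b\to\infty$ and $b/n\to0$, then
\[
d_{BL}\big(\mathcal L(\Z_n^*\mid X_1,\ldots,X_n),\,\mathcal L(\Z_n)\big)\to0\quad\text{in probability},
\]
where $d_{BL}$ is the bounded Lipschitz metric for laws on $\B$.
\end{enumerate}
\end{thm}

\section{\sc Testing equality of autocovariance operators at all lags}

Consider $K\ge2$ independent series in $\mathbb H$ of lengths $n_1,\ldots,n_K$, and put $M=\sum_in_i$. A subscript $i$ refers to the $i$-th series. For an admissible class $\F$ we test
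\[
H_0:\ \A_1(\phi)=\cdots=\A_K(\phi)\quad\text{for all }\phi\in\F .
\]
If $\F$ spans a dense subspace of $L^2(\Lambda)$, then $H_0$ says that $\C_{1,h}=\cdots=\C_{K,h}$ for every $h\in\mathbb Z$. With $\overline\A=\sum_i(n_i/M)\widehat\A_i$, the test statistic is
\[
T_M=\sup_{\phi\in\F}\sum_{i=1}^Kn_i\|\widehat\A_i(\phi)-\overline\A(\phi)\|_{HS}^2 .
\]
For $K=2$ and $\F=\{1\}$ this is the statistic of Pilavakis {\em et al.} (2020).

\subsection{\sc The MBB-based Testing Procedure}

As in that paper, each series is resampled separately and the null hypothesis is imposed by recentering.
\begin{itemize}
\item[]{\it Step 1}: For each $i$, independently, generate $\Z_{i,n_i}^*$ as in Section 2.3 with block length $b_i\le n_i/2$.
\item[]{\it Step 2}: Put $\A_i^*=\overline\A+n_i^{-1/2}\Z^*_{i,n_i}$. Compute $T_M^*$ from the $\A_i^*$ as $T_M$ is computed from the $\widehat\A_i$.
\item[]{\it Step 3}: Reject $H_0$ if $T_M>d^*_{M,\alpha}:=\inf\{x:P^*(T_M^*\le x)\ge1-\alpha\}$.
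\end{itemize}

\subsection{\sc Validity of the MBB-based Testing Procedure}

Let $\Delta_M^2$ be the value of $T_M$ when each $\widehat\A_i$ is replaced by $\A_i$.

\begin{thm}\label{test}
Let $\F$ be admissible, let $\alpha\in(0,1)$, and let each series satisfy Assumption~\ref{as} with constant at most $D$.
\begin{enumerate}
\item[(a)] Suppose that $n_i/M\to\theta_i\in(0,1)$, $b_i\to\infty$ and $b_i/n_i\to0$ for each $i$, and that at least one of the Gaussian limits $\Z_i$ is not identically zero on $\F$. Under $H_0$,
\[
\sup_x|P^*(T_M^*\le x)-P(T_M\le x)|\to0\ \text{ in probability},\qquad P(T_M>d^*_{M,\alpha})\to\alpha .
\]
\item[(b)] For all sample sizes and block lengths, if $\Delta_M>0$ then
\[
P(T_M\le d^*_{M,\alpha})\le\frac{CKD^2\kappa_1(\F)}{\alpha\,\Delta_M}.
\]
\end{enumerate}
\end{thm}

\begin{remark}
For comparable sample sizes, $\Delta_M$ is of order $\sqrt M\max_{i,j}\|\A_i-\A_j\|_\F$. The test is therefore consistent against every fixed alternative. Its power tends to one uniformly over processes with bounded $D$ whenever this separation is of larger order than $M^{-1/2}$.
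\end{remark}

\section{\sc Examples}

{\it Spectral distribution operators.} The indicators of $[-\pi,\omega]$, $\omega\in[-\pi,\pi]$, form a Donsker class. Hence the empirical spectral distribution operator satisfies a central limit theorem and a bootstrap central limit theorem in the supremum norm under Assumption~\ref{as} alone. Here $T_M$ is a Kolmogorov-Smirnov statistic for equality at all lags.

\medskip\noindent
{\it Smooth weights.} A ball of $\beta$-H\"older functions has $H(\eps)\asymp\eps^{-1/\beta}$. The condition $\int H^2<\infty$ requires $\beta>2$, and the condition $\int H<\infty$ requires $\beta>1$. The ball is Donsker for $\beta>1/2$ and is not pregaussian for $\beta\le1/2$. So it is admissible exactly when $\beta>1/2$.

\medskip\noindent
{\it Simultaneous confidence regions.} Let $w_h\ge1$ with $w_h/\sqrt{\log h}\to\infty$, and let $\F$ consist of $\cos(h\lambda)/w_h$ and $\sin(h\lambda)/w_h$, $h\ge0$. This class is pregaussian. It has at most $2n$ elements that $\rho_n$ can distinguish, so $\gamma_1(\F,\rho_n)=O(\log n)$. The MBB therefore estimates the law of $\sup_{h\ge0}\sqrt n\|\widehat\C_h-\C_h\|_{HS}/w_h$.

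\medskip\noindent
{\it A pregaussian class that is not admissible.} For $j\ge2$, cut the circle into $m_j=2^{j^4}$ equal arcs. Let $\F^j$ consist of the indicators of unions of $\lfloor\sqrt{m_j}/\log m_j\rfloor$ of them, so that $\log|\F^j|\asymp\sqrt{m_j}$. The expected maximum of the modulus of the isonormal process on $\F^j$ is $O((\log m_j)^{-1/2})=O(j^{-2})$. Hence $\F=\bigcup_j\F^j$ is pregaussian. If $n$ is a large fixed multiple of $m_j$, the Fej\'er kernel centered at the midpoint of an arc gives that arc mass at least $3/4$. Distinct elements of $\F^j$ are then at $\rho_n$-distance at least $1/2$, so $\gamma_1(\F,\rho_n)\ge c\sqrt n$. Thus the second condition in the definition cannot be dropped, even for indicators.

\section{\sc Appendix : Proofs}

We assume $\mu=0$. The letter $C$ denotes absolute constants, and $\G$ denotes a class containing $0$. We write $\gamma_2(\G)=\gamma_2(\G,\|\cdot\|_2)$, which is at least $\sup_\G\|\phi\|_2$. On $\R^n$ we use the $\ell^p$ norms $|\cdot|_p$, and we put
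\[
\|x\|_U=\Big\|\sum_tx_te^{\ii t\lambda}\Big\|_4,\qquad \K_q=\{x\in\R^n:|x|_\infty\le1,\ |x|_2^2\le q\},\quad q\ge1 .
\]
We use without comment the elementary properties of $\gamma_\alpha$. It is monotone in the class. Up to an absolute factor, it is subadditive in the seminorm and under Minkowski sums, it does not increase under contractions, and it is bounded by the integral of the $1/\alpha$-th power of the entropy. In particular, in a fixed finite dimension it is at most a multiple of the diameter. We also need four known inequalities.

\begin{enumerate}
\item[(F1)] (Dirksen, 2015, Theorem 3.5.) Suppose that $Y_0=0$ and $(\E|Y_\phi-Y_\psi|^q)^{1/q}\le\sqrt q\,\rho(\phi-\psi)+q\rho'(\phi-\psi)$ for all $q\ge1$ and $\phi,\psi\in\G$. Then $(\E\sup_\G Y_\phi^2)^{1/2}\le C\gamma_2(\G,\rho)+C\gamma_1(\G,\rho')$.
\item[(F2)] (Dilworth and Montgomery-Smith, 1993.) For a seminorm $F$ on $\R^n$, a vector $\epsilon$ of independent random signs and $q\ge1$, we have $(\E F(\epsilon)^q)^{1/q}\le C\,\E F(\epsilon)+C\sup_{\K_q}F$.
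\item[(F3)] (Rietz, 1974.) For a real positive semidefinite matrix $(m_{st})$ and vectors $e_t$ of norm at most one in $\mathbb H$, we have $\sum m_{st}\langle e_s,e_t\rangle\le\frac\pi2\max_{\epsilon\in\{\pm1\}^n}\sum m_{st}\epsilon_s\epsilon_t$.
\item[(F4)] (Talagrand, 1994.) If the $\ell_j$ are i.i.d.\ with density $e^{-|x|}/2$ and $T\subset\R^n$, then $\gamma_1(T,|\cdot|_\infty)\le C\,\E\sup_{x\in T}\sum_jx_j\ell_j$.
\end{enumerate}

The first lemma is the dense model theorem.

\begin{lemma}\label{dense}
Let $m\le n$ be a power of two, let $p=m/n$, and let $A$ be a uniformly distributed $m$-element subset of $\{1,\ldots,n\}$. There is $\Theta=\Theta(A)\ge1$ with $\E\Theta^4\le C$ and the following property. For every $q\ge1$, every $x\in\K_q$ supported in $A$ can be written as $x=u+w$ with $u,w\in\R^n$ and
\[
|u|_2\le C\sqrt{pq},\qquad\|w\|_U\le C\Theta\,m^{1/8}\min(q,m)^{3/8}.
\]
\end{lemma}

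\begin{proof}
Put $\tau=2e^5p$. Let $\Xi_s$ be the set of vectors in $\{-1,0,1\}^n$ that are supported in $A$ and have at most $s$ nonzero entries. Let $V_s=\{u\in\R^n:|u|_\infty\le\tau,\ |u|_1\le s\}$. For $s=1,2,4,\ldots,m$ define
\[
r(s)=\max_{x\in\Xi_s}\operatorname{dist}(x,V_s),
\]
with the distance measured in $\|\cdot\|_U$. Clearly $r(s)\le s$. We first bound $r(s)$ recursively.

For $v\in\R^n$ and $y>0$, let $v^\downarrow(y)$ be the $\lceil y\rceil$-th largest of the $|v_t|$, and zero if $y>n$. Fewer than $y$ indices satisfy $|v_t|>v^\downarrow(y)$. The support function of $V_s$ is
\[
h_s(v)=\max_{u\in V_s}\langle u,v\rangle=\int_0^sv^\downarrow(y/\tau)\,dy .
\]
For each $z\in\R^n$ use duality to fix a vector $v=v(z,s)$, of norm at most one in the dual of $\|\cdot\|_U$, with $\operatorname{dist}(z,V_s)=\langle z,v\rangle-h_s(v)$. This choice does not involve $A$.

Let $d=\lfloor cs(s/m)^{1/4}\rfloor$. We choose the absolute constant $c\le1/16$ so small that $4d\log(em/2d)\le s/2$ whenever $d\ge1$. This is possible because $y^{1/4}\log(1/y)$ is bounded on $(0,1]$. If $d=0$, then $s^{5/8}\le c^{-1/2}m^{1/8}$, and so $r(s)\le s\le Cs^{3/8}m^{1/8}$. Suppose now that $d\ge1$.

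\smallskip
{\it A good event.} Let $G_s$ be the following event: for every $x'\in\Xi_{4d}$ and every integer $j>s/2$, the vector $v=v((s/d)x',s)$ satisfies
\begin{equation}\label{good}
\#\{t\in A:|v_t|>v^\downarrow(j/\tau)\}<j .
\end{equation}
Write $A=\{\pi_1,\ldots,\pi_m\}$, sampled without replacement. An element $x'\in\Xi_{4d}$ is specified by a set $I\subset\{1,\ldots,m\}$ with $|I|\le4d$ and by signs on $I$. There are at most $(em/2d)^{4d}\le e^{s/2}$ such specifications.

Fix one of them and condition on $(\pi_i)_{i\in I}$, which determines $v$. Any $a$ given further points all belong to $A$ with conditional probability at most $p^a$. If (\ref{good}) fails, then, since $4d\le s/4$, at least $a=\lceil j/2\rceil$ of the remaining $\pi_i$ fall in a fixed set of fewer than $j/\tau$ points. The probability of this is at most $(ejp/(\tau a))^a\le e^{-2j}$. Summing over $j>s/2$ and over the specifications gives $P(G_s^c)\le e^{-s/2}$.

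\smallskip
{\it The recursion.} Let $x\in\Xi_s$. Keep each nonzero entry independently with probability $d/s$ and call the result $x'$. For independent centered $y_t$ we have $\E\|y\|_U^4\le3(\sum\E y_t^2)^2+\sum\E y_t^4$. Hence the expectation of $\|x-(s/d)x'\|_U^4$ is at most $3s^4/d^2+s^4/d^3\le4s^4/d^2$. The expected support size of $x'$ is at most $d$. By Markov's inequality there is $x'\in\Xi_{4d}$ with $\|x-(s/d)x'\|_U\le2s/\sqrt d$. With $v=v((s/d)x',s)$ it follows that
\[
\operatorname{dist}(x,V_s)\le\langle x,v\rangle-h_s(v)+4s/\sqrt d .
\]
Now $\langle x,v\rangle$ is at most the sum of the $s$ largest values of $|v_t|$, $t\in A$. The sum of the $s/2$ largest equals $\langle x'',v\rangle$ for some $x''\in\Xi_{s/2}$, so it is at most $h_{s/2}(v)+r(s/2)$. On $G_s$, the remaining $s/2$ values sum to at most
\[
\sum_{s/2<j\le s}v^\downarrow(j/\tau)\le h_s(v)-h_{s/2}(v).
\]
Therefore $r(s)\le r(s/2)+4s/\sqrt d$ on $G_s$.

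Put $r(1/2)=0$, and let $G_s$ be the sure event when $d=0$. In all cases we have shown that $r(s)\le r(s/2)+Cs^{3/8}m^{1/8}+s\mathbf 1_{G_s^c}$. Consequently
\[
r(s)\le C\Theta s^{3/8}m^{1/8},\qquad \Theta:=1+\sum_{s=1,2,4,\ldots,m}s\mathbf 1_{G_s^c},
\]
and $(\E\Theta^4)^{1/4}\le1+\sum_sse^{-s/8}\le C$.

\smallskip
{\it General vectors.} Let $x\in\K_q$ be supported in $A$, and rank its entries by decreasing modulus. For $2^j\le m$, let $x^{(j)}$ be the part of $x$ with ranks in $[2^j,2^{j+1})$, and let $t_j$ be the modulus of the entry of rank $2^j$. Then $t_j\le\min(1,\sqrt{q/2^j})$ and $\sum_j2^jt_j^2\le2q$. The vector $x^{(j)}$ is $t_j$ times a convex combination of elements of $\Xi_{2^j}$. Hence $x^{(j)}=u^{(j)}+w^{(j)}$ with $u^{(j)}\in t_jV_{2^j}$ and $\|w^{(j)}\|_U\le t_jr(2^j)$.

Put $u=\sum u^{(j)}$ and $w=\sum w^{(j)}$. The bound on $w$ follows from $\sum_jt_j2^{3j/8}\le C\min(q,m)^{3/8}$. Finally,
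\[
|u|_2^2\le2\sum_{j\le l}|u^{(j)}|_1|u^{(l)}|_\infty\le2\tau\sum_{j\le l}2^{-(l-j)/2}(2^{j/2}t_j)(2^{l/2}t_l)\le Cpq .\qedhere
\]
\end{proof}

\begin{lemma}\label{weights}
Let $\xi_1,\ldots,\xi_n$ be i.i.d.\ in $\mathbb H$ with $\nu(\xi_1)<\infty$. On an enlarged probability space there is $R_\xi\ge0$ with $R_\xi^4\ge n^{-1}\sum_t\|\xi_t\|^4$ and $\E R_\xi^4\le C\nu(\xi_1)^4$ such that, for all $q\ge1$, all $x\in\K_q$ and all bounded $\psi\ge0$,
\[
\int\psi(\lambda)\Big\|\sum_tx_t\xi_te^{\ii t\lambda}\Big\|^2d\Lambda\le R_\xi^2\big(q\|\psi\|_\infty+\sqrt{nq}\,\|\psi\|_2\big).
\]
\end{lemma}

\begin{proof}
After adding at most $n$ further copies, we may assume that $n+1$ is a power of two. Rank the numbers $a_t=\|\xi_t\|$ in decreasing order, breaking ties at random. Let $\alpha_i$ be the value of rank $2^i$, and let $A_i$ be the set of indices with ranks in $[2^i,2^{i+1})$. Then $A_i$ is a uniform $2^i$-element set, independent of $\alpha_i$. Put $\beta_i=\alpha_i(2^i/n)^{1/4}$ and $R^4=\sum_i\beta_i^4\Theta(A_i)^4$. Since
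\[
n^{-1}\sum_ta_t^4\le\sum_i\beta_i^4\le2n^{-1}\sum_ta_t^4,
\]
we have $R^4\ge n^{-1}\sum a_t^4$ and $\E R^4\le C\nu(\xi_1)^4$.

For $x\in\K_q$, the restriction of $(a_tx_t)$ to $A_i$ is $\alpha_i$ times an element of $\K_q$. Applying Lemma~\ref{dense} on each $A_i$, we get $(a_tx_t)=u+w$ with
\begin{align*}
|u|_2&\le C\sqrt q\sum_i\beta_i(2^i/n)^{1/4}\le CR\sqrt q,\\
\|w\|_U&\le Cn^{1/4}\sum_i\beta_i\Theta(A_i)\,2^{-i/8}\min(q,2^i)^{3/8}\le CR\,(nq)^{1/4}.
\end{align*}
Parseval's identity for $u$ and the Cauchy-Schwarz inequality for $w$ give
\[
\int\psi\Big|\sum_ta_tx_te^{\ii t\lambda}\Big|^2d\Lambda\le CR^2\big(q\|\psi\|_\infty+\sqrt{nq}\,\|\psi\|_2\big).
\]
The set $\K_q$ is invariant under changes of sign. So the lemma follows, with $R_\xi=CR$, from (F3) applied to $m_{st}=a_sx_sa_tx_t\int\psi\cos((s-t)\lambda)d\Lambda$ and $e_t=\xi_t/a_t$, where $0/0=0$.
\end{proof}

\begin{lemma}\label{iid}
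Let $(\xi_t)$ and $(\eta_t)$ be two independent sequences, each consisting of i.i.d.\ symmetric elements of $\mathbb H$ with four moments. Then
\[
\E\sup_{\phi\in\G}\Big\|\sum_{s,t=1}^n\hat\phi(t-s)\,\xi_s\otimes\eta_t\Big\|_{HS}\le C\nu(\xi_1)\nu(\eta_1)\sqrt n\,\kappa_n(\G).
\]
\end{lemma}

\begin{proof}
Put $F_\phi(x,y)=\|\sum_{s,t}x_sy_t\hat\phi(t-s)\xi_s\otimes\eta_t\|_{HS}$. By symmetry it suffices to bound $\E\sup_\G F_\phi(\epsilon,\epsilon')$ for independent sign vectors $\epsilon,\epsilon'$. Let $\E'$ denote expectation over the signs only. Using (F2) first in $\epsilon$ and then in $\epsilon'$, we see that $(\E'F_\phi(\epsilon,\epsilon')^q)^{1/q}$ is at most $C$ times
\begin{equation}\label{four}
\E'F_\phi(\epsilon,\epsilon')+\E'\sup_{x\in\K_q}F_\phi(x,\epsilon')+\E'\sup_{y\in\K_q}F_\phi(\epsilon,y)+\sup_{x,y\in\K_q}F_\phi(x,y).
\end{equation}
By the Cauchy-Schwarz inequality and the orthogonality of the signs, each of the first three terms is at most
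\[
\sqrt q\Big(\sum_{s,t}|\hat\phi(t-s)|^2\|\xi_s\|^2\|\eta_t\|^2\Big)^{1/2}\le\sqrt{nq}\,R_\xi R_\eta\|\phi\|_2 .
\]
For the last term put $\psi=2\sigma_{2n}\phi-\sigma_n\phi$. Then $\hat\psi(h)=\hat\phi(h)$ for $|h|\le n$, $\|\psi\|_2\le\|\phi\|_2$, and $\|\psi\|_\infty\le\rho(\phi):=2\rho_{2n}(\phi)+\rho_n(\phi)$. By the Cauchy-Schwarz inequality and Lemma~\ref{weights}, for $x,y\in\K_q$,
\[
F_\phi(x,y)\le\int|\psi|\,\Big\|\sum_sx_s\xi_se^{\ii s\lambda}\Big\|\Big\|\sum_ty_t\eta_te^{-\ii t\lambda}\Big\|d\Lambda\le R_\xi R_\eta\big(q\rho(\phi)+\sqrt{nq}\,\|\phi\|_2\big).
\]
So (\ref{four}) is at most four times the right-hand side, for all $q\ge1$ and all $\phi\in L^2(\Lambda)$. Since $|F_\phi-F_{\phi'}|\le F_{\phi-\phi'}$, (F1) gives $\E'\sup_\G F_\phi(\epsilon,\epsilon')\le CR_\xi R_\eta\sqrt n\,\kappa_n(\G)$. It remains to take expectations.
\end{proof}

We now turn to dependent data. Let $X_t^{(m)}=\E(X_t\mid\delta_t,\ldots,\delta_{t-m+1})$. Jensen's inequality gives $\nu(X_0-X_0^{(m)})\le2\nu(X_0-X_0^{(l)})\le2\nu(X_0-X_{0,l})$ for $l\le m$. Put
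\[
X_t^{[0]}=X_t^{(1)},\qquad X_t^{[j]}=X_t^{(2^j)}-X_t^{(2^{j-1})}\ \ (j\ge1),\qquad D_j=2^j\nu(X_0^{[j]}).
\]
Then $X_t=\sum_jX_t^{[j]}$ in $L^4$. Average the preceding inequality over $m/2<l\le m$, and note that $X_h^{(h)}$ is independent of $X_0$ for $h\ge1$. This gives
\begin{equation}\label{dep}
\sum_jD_j\le CD,\qquad |h|\,\|\C_h\|_{HS}\le CD^2,\qquad \E\|\overline X_n\|^2\le CD^2/n .
\end{equation}
For an interval $B$ of integers let
\[
Q_B(\phi)=\sum_{s,t\in B}\hat\phi(t-s)\big(X_s\otimes X_t-\E[X_s\otimes X_t]\big).
\]
Define $Q_B^{ij}$ in the same way with $X_s^{[i]}\otimes X_t^{[j]}$ in place of $X_s\otimes X_t$, so that $Q_B=\sum_{i,j}Q_B^{ij}$.

\begin{lemma}\label{blocks}
Let Assumption~\ref{as} hold.
\begin{enumerate}
\item[(a)] If $\mathcal B$ is a family of disjoint intervals of total length $l$, then
\[
\E\Big\|\sum_{B\in\mathcal B}Q_B^{ij}\Big\|_\G\le CD_iD_j\sqrt l\,\kappa_l(\G).
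\]
\item[(b)] If $c_1,\ldots,c_n$ are complex-valued linear functionals with $|c_t(\phi)|\le w_t\|\phi\|_2$, then
\[
\E\Big\|\sum_tc_t(\cdot)X_t\Big\|_\G^2\le CD^2\gamma_2(\G)^2\sum_tw_t^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $i\le j$; the other case is symmetric. The variable $U_s=X_s^{[i]}$ depends on the innovations in the window $(s-2^i,s]$, and $V_t=X_t^{[j]}$ depends on those in $(t-2^j,t]$. Restrict $s$ to a residue class modulo $2^i$ and $t$ to a residue class modulo $2^{j+1}$. There are $2^{i+j+1}$ such pairs of classes, so it suffices to bound the contribution of each by $C\nu(U_0)\nu(V_0)\sqrt l\,\kappa_l(\G)$.

The $U$-windows are now disjoint, the $V$-windows are disjoint, and each $U$-window meets at most one $V$-window. Group each $V_t$ with the $U_s$ whose windows meet its own, and let each remaining $U_s$ form a group by itself. The groups are independent.

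At most $l$ terms of the sum have $U_s$ and $V_t$ in the same group. Those with a given lag $t-s$ are centered and belong to different groups. By the Cauchy-Schwarz inequality over lags, these terms contribute at most $\sup_\G\|\phi\|_2\sqrt l\,\nu(U_0)\nu(V_0)$.

For all other terms $\E[U_s\otimes V_t]=0$. Color each group red or blue by independent fair coins. The sum of these terms is four times the average, over colorings, of the sum over red $U_s$ and blue $V_t$. Given the coloring, the red $U_s$ and the blue $V_t$ are independent and centered. We may therefore regard them as members of two independent i.i.d.\ sequences $(\xi_s)$ and $(\eta_t)$. By Jensen's inequality, adding the missing members does not decrease the expected norm. Symmetrizing both sequences costs a further factor of four. It thus remains to bound
\[
\E\sup_{\phi\in\G}\Big\|\sum_{B\in\mathcal B}\sum_{s,t\in B}\hat\phi(t-s)\xi_s\otimes\eta_t\Big\|_{HS}
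\]
for symmetric sequences with $\nu(\xi_1)=\nu(U_0)$ and $\nu(\eta_1)=\nu(V_0)$. Translating the intervals does not change this quantity, so we may assume that they partition $\{1,\ldots,l\}$. In the full sum over $1\le s,t\le l$, multiply $\xi_s$ and $\eta_s$, $s\in B$, by a random sign $\epsilon_B$. The law of the full sum is unchanged, and its average over the signs is the sum displayed. Jensen's inequality and Lemma~\ref{iid} finish the proof of (a).

(b) Replace $X_t$ by $X_t^{[j]}$ and restrict $t$ to a residue class modulo $2^j$. The summands are then independent and centered, and we symmetrize them. Given the data, the Khintchine-Kahane inequality shows that (F1) applies with $\rho'=0$ and $\rho=C(\sum_tw_t^2\|X_t^{[j]}\|^2)^{1/2}\|\cdot\|_2$. The root mean square of the supremum is therefore at most $C\nu(X_0^{[j]})\gamma_2(\G)(\sum w_t^2)^{1/2}$. Sum over the $2^j$ classes and over $j$.
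\end{proof}

\begin{proof}[Proof of Theorem~\ref{boot}(a)]
We may assume $0\in\G$. Define
\[
\widetilde\Z_n=n^{-1/2}Q_{\{1,\ldots,n\}},\qquad \widetilde\Z_n^*=(kb)^{-1/2}\sum_{a=1}^k\big(Q_{B_{I_a}}-\E^*Q_{B_{I_a}}\big).
\]
Define $\widetilde\Z_n^{ij}$ and $\widetilde\Z_n^{*ij}$ likewise from the $Q_B^{ij}$. We claim that
\begin{equation}\label{pair}
\E\|\widetilde\Z_n^{ij}\|_\G\le CD_iD_j\kappa_n(\G),\qquad \E\|\widetilde\Z_n^{*ij}\|_\G\le CD_iD_j\kappa_b(\G).
\end{equation}
The first bound is Lemma~\ref{blocks}(a). In the second, removing the centering $\E^*$ costs a factor of two. Cut $\{1,\ldots,N\}$ into at most $k$ consecutive cells of length $b$, the last possibly shorter. In each cell, label the draws $I_a$ that fall there by $1,2,\ldots$. Blocks that have the same label and start in cells of the same parity are disjoint. Since $kb/N\le3$, the number $k_r$ of draws with label $r$ satisfies $\E k_r\le k3^r/r!$. Applying Lemma~\ref{blocks}(a) conditionally on the draws gives
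\[
\E\Big\|\sum_aQ^{ij}_{B_{I_a}}\Big\|_\G\le CD_iD_j\kappa_b(\G)\sum_{r\ge1}\sqrt{b\,\E k_r}\le CD_iD_j\kappa_b(\G)\sqrt{kb},
\]
which proves (\ref{pair}).

Next we account for the sample mean and the bias. Replacing $X_t$ by $X_t-\overline X_n$ in the sum over an interval $B$ of length $l$ adds
\begin{equation}\label{center}
-\overline X_n\otimes J_B(\phi)-\overline{J_B(\phi)}\otimes\overline X_n+l\,\sigma_l\phi(0)\,\overline X_n\otimes\overline X_n,\qquad J_B(\phi)=\sum_{t\in B}\sum_{s\in B}\hat\phi(t-s)X_t,
\end{equation}
where the bar over $J_B$ is complex conjugation. The coefficient of $X_t$ in $J_B(\phi)$ has modulus at most $\sqrt l\|\phi\|_2$, and so has $\sigma_l\phi(0)$. By Lemma~\ref{blocks}(b), $\E\|J_{\{1,\ldots,n\}}\|_\G^2\le CD^2\gamma_2(\G)^2n^2$. The bias term in $\Z_n$ is $-\sqrt n\sum_h\min(|h|/n,1)\hat\phi(h)\C_h$. By (\ref{dep}) and the Cauchy-Schwarz inequality, its norm is at most $CD^2\|\phi\|_2$.

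In $\Z_n^*$ the expectations and the last term of (\ref{center}) cancel. For $\sum_aJ_{B_{I_a}}$ we may take $w_t$ equal to $\sqrt b$ times the number of selected blocks containing $t$. This number is binomial with mean at most $3$, so $\sum_t\E w_t^2\le12nb$. Together with the bound on $\overline X_n$ in (\ref{dep}), these estimates give
\begin{equation}\label{tilde}
\E\|\Z_n-\widetilde\Z_n\|_\G\le CD^2\gamma_2(\G),\qquad \E\|\Z_n^*-\widetilde\Z_n^*\|_\G\le CD^2\gamma_2(\G)\sqrt{b/n}.
\end{equation}
Sum (\ref{pair}) over $i,j$ and add (\ref{tilde}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boot}(b) and of (i)$\Rightarrow$(ii) in Theorem~\ref{main}]
For each $\eps>0$ we construct $W_n$, $W_n^*$ and a centered Gaussian law $\Gamma_\eps$ on $\B$ with the following properties: $\E\|\Z_n-W_n\|_\F$ and $\E\|\Z_n^*-W_n^*\|_\F$ have upper limits at most $\eps$, the law of $W_n$ tends to $\Gamma_\eps$, and the conditional law of $W_n^*$ tends to $\Gamma_\eps$ in probability. This suffices. Indeed, $d_{BL}(\Gamma_\eps,\Gamma_{\eps'})\le\eps+\eps'$, so the $\Gamma_\eps$ converge to a centered Gaussian law, which is then the limit for both $\Z_n$ and $\Z_n^*$. The construction consists of three approximations.

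\smallskip
{\it Finitely many lags.} Let $\Pi_L$ be the projection onto trigonometric polynomials of degree at most $L$, and put $\G_L=(I-\Pi_L)\F$. For any $\eta>0$ we have $\F\subset\mathcal N+\F_\eta$ with $\mathcal N$ finite. Since $I-\Pi_L$ is a contraction that tends to zero on $\mathcal N$, (\ref{preg}) gives $\gamma_2(\G_L\cup\{0\})\to0$ as $L\to\infty$. For fixed $L$ and $\phi_0\in\F$,
\[
\gamma_1(\G_L\cup\{0\},\rho_n)\le C\big\{\gamma_1(\F,\rho_n)+\rho_n(\phi_0)+\gamma_1(\Pi_L\F\cup\{0\},\rho_n)\big\}=o(\sqrt n),
\]
because the last term is bounded in $n$. Thus $\lim_L\lim_n\kappa_n(\G_L)=0$. By part (a), and since $b\to\infty$, we may replace $\phi$ by $\Pi_L\phi$ with $L$ fixed and large.

On $\Pi_L\F$, the coefficients of $J_B$ and the numbers $\sigma_l\phi(0)$ are bounded uniformly in $l$, and the bias is $O(n^{-1/2})$. So both differences in (\ref{tilde}) tend to zero there, and we may pass to $\widetilde\Z_n$ and $\widetilde\Z_n^*$.

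\smallskip
{\it Finite dependence.} By (\ref{pair}), replacing $X_t$ by $X_t^{(m)}$, $m=2^J$, costs at most
\[
C\kappa_1(\Pi_L\F)\sum_{\max(i,j)>J}D_iD_j ,
\]
which is small for large $J$. Let $Y_t$ be the centered version of $(X_t^{(m)}\otimes X_{t+h}^{(m)})_{|h|\le L}$. This sequence is stationary, square integrable and $r$-dependent with $r=m+2L$. Now $Q_B$ is the image of $\sum_{t\in B}Y_t$ under a fixed bounded linear map into $\B$, up to boundary terms whose second moments are bounded uniformly in $B$. For identically distributed Hilbert space-valued functions $E_1,\ldots,E_N$ of the data,
\begin{equation}\label{var}
\E\Big\|(kb)^{-1/2}\sum_{a=1}^k(E_{I_a}-\E^*E_{I_a})\Big\|^2\le b^{-1}\E\|E_1\|^2 .
\end{equation}
Hence the boundary terms are negligible for both processes.

\smallskip
{\it Finite dimension.} Choose a centered, bounded, finite-dimensional function $Y_t'$ of $Y_t$ that is close to $Y_t$ in mean square. By $r$-dependence and (\ref{var}), replacing $Y_t$ by $Y_t'$ changes both normalized sums by at most $(2r+1)\E\|Y_0-Y_0'\|^2$ in mean square.

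The central limit theorem for $r$-dependent vectors gives $n^{-1/2}\sum_{t\le n}Y_t'\Rightarrow N(0,\Sigma)$. The vectors $S_a=b^{-1/2}\sum_{t\in B_a}Y_t'$ are $(b+r)$-dependent, have bounded fourth moments, and have covariance matrices tending to $\Sigma$. Since $b/n\to0$, Chebyshev's inequality gives $N^{-1}\sum S_a\to0$ and $N^{-1}\sum S_aS_a^\top\to\Sigma$ in probability. Also $N^{-1}\sum|S_a|_2^4=O_P(1)$. As $k\to\infty$, Lyapunov's theorem shows that the conditional law of $k^{-1/2}\sum_a(S_{I_a}-\E^*S_{I_a})$ tends to $N(0,\Sigma)$ in probability. Take $W_n$ and $W_n^*$ to be the images in $\B$ of these two sums.
\end{proof}

The remaining proofs use the following criterion, in which the $\ell_j$ are as in (F4) and $\lambda_j=\omega+2\pi j/n$.

\begin{lemma}\label{crit}
A pregaussian class $\F$ is admissible if
\begin{equation}\label{grid}
\lim_{\eps\to0}\limsup_{n\to\infty}\ \sup_\omega\ n^{-1/2}\,\E\sup_{\phi\in\F_\eps}\Big|\sum_{j=1}^n\ell_j\,\sigma_n\phi(\lambda_j)\Big|=0 .
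\end{equation}
\end{lemma}

\begin{proof}
By Bernstein's inequality for trigonometric polynomials, $\rho_n(\phi)$ is at most twice the maximum of $|\sigma_n\phi|$ over $8n$ equally spaced points. These points form eight grids $(\lambda_j)$. Applying (F4) on each grid, we obtain from (\ref{grid})
\begin{equation}\label{local}
\lim_{\eps\to0}\limsup_{n\to\infty}n^{-1/2}\gamma_1(\F_\eps,\rho_n)=0 .
\end{equation}
Now $\F\subset\mathcal N+\F_\eps$ with $\mathcal N$ finite, and $\gamma_1(\mathcal N,\rho_n)=o(\sqrt n)$. So (\ref{local}) implies $\gamma_1(\F,\rho_n)=o(\sqrt n)$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{main}]
Clearly (ii) implies (iii). Assume (iii). For $x\in\R^2$ put $z(x)=(x_1+\ii x_2)/\sqrt2$, and let $\zeta_t=z(X_t)$. The linear functional $x\otimes y\mapsto\overline{z(x)}z(y)$ maps $\Z_n$ to a tight process $G_n$, and it maps $\widetilde\Z_n$ to the real process
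\[
\widetilde G_n(\phi)=n^{-1/2}\Big(\sum_{s,t=1}^n\hat\phi(t-s)\bar\zeta_s\zeta_t-n\hat\phi(0)\Big).
\]
Only the tightness of $G_n$ is used below. For even functions, $G_n$ is the average of the real-valued spectral processes of the two coordinates. This will prove the last assertion of the theorem as well.

Finite classes are admissible. By the previous proof, $G_n$ and $\widetilde G_n$ therefore have the same centered Gaussian finite-dimensional limits. The variance of $\widetilde G_n(\phi)$ is $\sum_{|h|<n}(1-|h|/n)|\hat\phi(h)|^2\to\|\phi\|_2^2$. All moments of a Gaussian chaos of order two are equivalent, also for chaoses with values in a Banach space (Ledoux and Talagrand, 1991, Section 3.2). So the variances pass to the limit, and the limit process is isonormal. By tightness it has a bounded, uniformly continuous version. Hence $\F$ is pregaussian.

Compact subsets of $\B$ are uniformly equicontinuous. Thus $\|G_n\|_{\F_\eps}\to0$ in probability as $\eps\to0$, uniformly in $n$. By (\ref{tilde}) and (\ref{preg}), the same holds for $\widetilde G_n$. The equivalence of moments and the Paley-Zygmund inequality then give
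\[
\lim_{\eps\to0}\limsup_{n\to\infty}\E\|\widetilde G_n\|_{\F_\eps}=0 .
\]
Expand $(\zeta_t)_{t\le n}$ in the orthonormal basis $(n^{-1/2}e^{\ii t\lambda_j})_{t\le n}$, $j=1,\ldots,n$. The coordinates have i.i.d.\ standard exponential squared moduli $E_j$ and independent uniform phases. In this basis the matrix $(\hat\phi(t-s))_{s,t}$ has diagonal entries $\sigma_n\phi(\lambda_j)$. Therefore
\[
\E\big(\widetilde G_n(\phi)\mid E_1,\ldots,E_n\big)=n^{-1/2}\sum_j(E_j-1)\sigma_n\phi(\lambda_j).
\]
The difference of two independent copies of $E_j$ has the law of $\ell_j$. So Jensen's inequality gives (\ref{grid}), and Lemma~\ref{crit} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{donsker}]
(a) A Donsker class that is bounded in $L^2(\Lambda)$ is pregaussian. Let $U_1,U_2,\ldots$ be i.i.d.\ with law $\Lambda$, independent of the $\ell_i$. The multiplier central limit theorem (van der Vaart and Wellner, 1996, Theorem 2.9.2 and Lemma 2.3.11) gives
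\[
\lim_{\eps\to0}\limsup_{n\to\infty}n^{-1/2}\,\E\sup_{\phi\in\F_\eps}\Big|\sum_{i=1}^n\ell_i\phi(U_i)\Big|=0 .
\]
Here we restrict the supremum to a countable dense subset of $\F_\eps$, which does not affect (\ref{grid}).

Let $j_1,\ldots,j_n$ be uniform on $\{1,\ldots,n\}$, and let $V_1,\ldots,V_n$ have the Fej\'er kernel $\sum_{|h|<n}(1-|h|/n)e^{\ii h\lambda}$ as density with respect to $\Lambda$, all independently. The translates of this kernel by $\lambda_1,\ldots,\lambda_n$ average to one. We may therefore take $U_i=\lambda_{j_i}+V_i$, and then $\E(\phi(U_i)\mid j_i)=\sigma_n\phi(\lambda_{j_i})$.

Now apply Jensen's inequality three times. First average over the $V_i$. Next, for each grid point that is drawn more than once, average out all but one of its multipliers. Finally, average over the set of grid points drawn, each of which has probability $1-(1-1/n)^n\ge1/2$. This gives
\[
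\E\sup_{\phi\in\F_\eps}\Big|\sum_i\ell_i\phi(U_i)\Big|\ge\frac12\,\E\sup_{\phi\in\F_\eps}\Big|\sum_j\ell_j\sigma_n\phi(\lambda_j)\Big|
\]
for every $\omega$, and Lemma~\ref{crit} applies.

(b) The entropy bounds give $\gamma_\alpha(\F_\eps,\|\cdot\|_2)\to0$ for $\alpha=1,2$. So $\F$ is pregaussian. Since $\rho_n\le\sqrt n\|\cdot\|_2$, (\ref{local}) holds, and we conclude as in Lemma~\ref{crit}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{test}]
For a probability vector $w$, define a seminorm on $\B^K$ by
\[
S_w(z)^2=\sup_{\phi\in\F}\sum_i\Big\|z_i(\phi)-\sqrt{w_i}\sum_j\sqrt{w_j}\,z_j(\phi)\Big\|_{HS}^2 .
\]
It is jointly continuous in $(w,z)$ and satisfies $S_w(z)\le\sum_i\|z_i\|_\F$. Take $w_i=n_i/M$. Then
\[
\sqrt{T_M^*}=S_w\big((\Z^*_{i,n_i})_i\big),\qquad \big|\sqrt{T_M}-\Delta_M\big|\le S_w\big((\Z_{i,n_i})_i\big),
\]
and under $H_0$ we have $\sqrt{T_M}=S_w((\Z_{i,n_i})_i)$.

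(a) By independence and Theorems~\ref{main} and~\ref{boot}(b), the law of $T_M$ and, in probability, the conditional law of $T_M^*$ tend to the law of $S_\theta((\Z_i)_i)^2$. This variable is not almost surely zero, because the $\Z_i$ are independent and not all zero. A continuous seminorm of a centered Gaussian element of a separable Banach space either vanishes almost surely or has a continuous distribution function (Tsirelson, 1975). Both assertions follow from P\'olya's theorem.

(b) Markov's inequality gives $(d^*_{M,\alpha})^{1/2}\le\alpha^{-1}\E^*\sqrt{T_M^*}$. So if the test does not reject, then
\[
\Delta_M\le\sum_i\|\Z_{i,n_i}\|_\F+\alpha^{-1}\sum_i\E^*\|\Z^*_{i,n_i}\|_\F .
\]
Apply Markov's inequality once more and use Theorem~\ref{boot}(a).
\end{proof}

\section*{References}
\begin{small}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
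\item Bardet, J.-M., Doukhan, P. and Le\'on, J.R. (2008). Uniform limit theorems for the integrated periodogram of weakly dependent time series and their applications to Whittle's estimate. {\em J. Time Ser. Anal.} {\bf 29}.
\item Bourgain, J. (1989). Bounded orthogonal systems and the $\Lambda(p)$-set problem. {\em Acta Math.} {\bf 162}.
\item Conlon, D. and Gowers, W.T. (2016). Combinatorial theorems in sparse random sets. {\em Ann. of Math.} {\bf 184}.
\item Dahlhaus, R. (1988). Empirical spectral processes and their applications to time series analysis. {\em Stochastic Process. Appl.} {\bf 30}.
\item Dahlhaus, R. and Polonik, W. (2006). Nonparametric quasi-maximum likelihood estimation for Gaussian locally stationary processes. {\em Ann. Statist.} {\bf 34}.
\item Dahlhaus, R. and Polonik, W. (2009). Empirical spectral processes for locally stationary time series. {\em Bernoulli} {\bf 15}.
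\item Dilworth, S.J. and Montgomery-Smith, S.J. (1993). The distribution of vector-valued Rademacher series. {\em Ann. Probab.} {\bf 21}.
\item Dirksen, S. (2015). Tail bounds via generic chaining. {\em Electron. J. Probab.} {\bf 20}.
\item Fasen-Hartmann, V. and Mayer, C. (2022). Empirical spectral processes for stationary state space models. arXiv:2202.12589.
\item Gowers, W.T. (2010). Decompositions, approximate structure, transference, and the Hahn-Banach theorem. {\em Bull. Lond. Math. Soc.} {\bf 42}.
\item Green, B. and Tao, T. (2008). The primes contain arbitrarily long arithmetic progressions. {\em Ann. of Math.} {\bf 167}.
\item H\"ormann, S. and Kokoszka, P. (2010). Weakly dependent functional data. {\em Ann. Statist.} {\bf 38}.
\item Ledoux, M. and Talagrand, M. (1991). {\em Probability in Banach Spaces}. Springer.
\item Leucht, A., Paparoditis, E., Rademacher, D. and Sapatinas, T. (2022). Testing equality of spectral density operators for functional processes. {\em J. Multivariate Anal.} {\bf 189}.
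\item Littlestone, N. and Warmuth, M.K. (1986). Relating data compression and learnability. Technical report, University of California, Santa Cruz.
\item Mendelson, S. and Paouris, G. (2012). On generic chaining and the smallest singular value of random matrices with heavy tails. {\em J. Funct. Anal.} {\bf 262}.
\item Meyer, M., Paparoditis, E. and Kreiss, J.-P. (2020). Extending the validity of frequency domain bootstrap methods to general stationary processes. {\em Ann. Statist.} {\bf 48}.
\item Mikosch, T. and Norvai\v{s}a, R. (1997). Uniform convergence of the empirical spectral distribution function. {\em Stochastic Process. Appl.} {\bf 70}.
\item Pilavakis, D., Paparoditis, E. and Sapatinas, T. (2020). Testing equality of autocovariance operators for functional time series. {\em J. Time Ser. Anal.} {\bf 41}.
\item Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. {\em S\'eminaire d'Analyse Fonctionnelle} 1980--1981, Expos\'e 5.
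\item Rademacher, D., Kreiss, J.-P. and Paparoditis, E. (2024). Asymptotic normality of spectral means of Hilbert space valued random processes. {\em Stochastic Process. Appl.} {\bf 173}.
\item Rademacher, D., Kreiss, J.-P. and Paparoditis, E. (2026). Frequency domain bootstrap for functional time series. arXiv:2608.25765.
\item Rietz, R.E. (1974). A proof of the Grothendieck inequality. {\em Israel J. Math.} {\bf 19}.
\item Sharipov, O.Sh. and Wendler, M. (2019). Bootstrapping covariance operators of functional time series. arXiv:1904.06721.
\item Talagrand, M. (1994). The supremum of some canonical processes. {\em Amer. J. Math.} {\bf 116}.
\item Talagrand, M. (2021). {\em Upper and Lower Bounds for Stochastic Processes}, 2nd ed. Springer.
\item Tewes, J., Politis, D.N. and Nordman, D.J. (2019). Convolved subsampling estimation with applications to block bootstrap. {\em Ann. Statist.} {\bf 47}.
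\item Tsirelson, B.S. (1975). The density of the distribution of the maximum of a Gaussian process. {\em Theory Probab. Appl.} {\bf 20}.
\item van der Vaart, A.W. and Wellner, J.A. (1996). {\em Weak Convergence and Empirical Processes}. Springer.
\end{list}
\end{small}

\end{document}
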